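\documentclass[amsmath,amssymb,aps,pra,onecolumn]{revtex4-2}
\usepackage{amsthm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PT}{\mathcal{PT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Single-Humped Solitons beyond the Wadati Limit:\\
Skewness, Rigidity and the Sign of the Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bright solitons of the nonlinear Schr\"odinger equation in a Wadati
potential whose gain and loss are multiplied by $1-\beta$. Chandramouli,
Carretero-Gonz\'alez, Frantzeskakis and Kevrekidis recently suggested, on
numerical and variational grounds, that single-humped solitons may be generically
absent from such potentials when $\PT$ symmetry is missing. We prove their absence
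for $0<\beta<1$ whenever the single-humped potential function is steeper on the
same side at every height. This holds for every potential strength, propagation
constant and real local nonlinearity, and it covers all asymmetric single-humped
members of the family considered by those authors. For small $\beta<0$, absence
persists in that family if the potential function has area less than $\pi$.
However, on an open set of parameters of the same family, single-humped solitons
exist for all small $\beta<0$. Without the steepness condition they exist for both
signs of $\beta$, on an open set of potential functions.
\end{abstract}

\maketitle

\section{Introduction}

A stationary beam in a medium with gain and loss must balance the two, in addition
to balancing diffraction against nonlinearity. Parity-time ($\PT$)
symmetry~\cite{BB} supplies the extra balance automatically, and $\PT$-symmetric
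waveguides accordingly carry continuous families of solitons~\cite{MMEC,KYZ}. The
potentials introduced by Wadati~\cite{Wadati} do so even when they are
asymmetric~\cite{Tsoy}. Konotop and Zezyulin traced this to a first integral of
the stationary equation~\cite{KZ}. Perturbative constructions of the
families~\cite{NY,Yang21}, amplitude-dependent generalizations~\cite{Z22} and
studies of homoclinic and heteroclinic states~\cite{CSH} have followed.

Much less is known when both structures are missing. Kominis \emph{et
al.}~\cite{Kominis} derived Melnikov conditions for weak potentials. Zezyulin,
Slobodyanyuk and Alfimov~\cite{ZSA} considered ``W-dW'' potentials, whose
imaginary part is proportional to the derivative of the real part. They found an
obstruction at second order in a formal expansion, and the true modes that they
computed had two humps.

The work closest to ours is that of Chandramouli \emph{et al.}~\cite{CCFK}, who
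sorted complex potentials into four sectors by the presence of $\PT$ symmetry and
of Wadati structure. To enter the sector with neither property, they multiplied
the imaginary part of an asymmetric Wadati potential by $1-\beta$. Their numerical
search produced no single-humped soliton, and their six-parameter variational
approximation indicated incompatible fixed-point equations for small $\beta$ and
small asymmetry. They suggested that single-humped states may be generically
absent, and left open whether the obstruction holds for the nonlinear
Schr\"odinger (NLS) equation itself.

Here we answer this question for the full equation. The answer depends on the sign
of $\beta$, and on whether the potential function is \emph{skewed}, that is,
steeper on the same side at every height. We show that the family of
Ref.~\cite{CCFK} is skewed, and we treat four cases.
\begin{itemize}
\item[(i)] For $0<\beta<1$, an asymmetric skewed potential has no single-humped
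soliton. No parameter needs to be small (Theorem~\ref{T1}).
\item[(ii)] For small $\beta<0$ and strict skewness, a single-humped soliton must
have propagation constant $O(|\beta|)$. None exists if the potential function has
area less than $\pi$ (Theorem~\ref{T2}).
\item[(iii)] For an open set of parameters in the family of Ref.~\cite{CCFK}, such
solitons do exist for all small $\beta<0$ (Theorem~\ref{T3}).
\item[(iv)] Without skewness, they exist for both signs of $\beta$ on an open set
of potential functions (Theorem~\ref{T4}).
\end{itemize}
Thus (i) and (ii) prove the suggested absence well beyond the regime in which it
was observed, while (iii) and (iv) show that it is not generic without further
hypotheses.

Section~\ref{S2} introduces the model, and Sec.~\ref{S3} develops an exact
comparison between the two flanks of a soliton. The four cases are treated in
Sec.~\ref{S4}, and Sec.~\ref{S5} lists open problems. Two explicit calculations
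are left to the Appendix.

\section{The NLS equation with a perturbed Wadati potential}
\label{S2}

We consider
\[
i\Psi_t+\tfrac12\Psi_{xx}+V(x)\Psi+n(|\Psi|^2)\Psi=0,
\]
where $n$ is real and continuous. From Sec.~\ref{S4B} on we take the focusing Kerr
law $n(\rho)=\rho$. Stationary states $\Psi=\Phi(x)e^{i\mu t}$, with $\mu$ real,
satisfy
\begin{equation}\label{stat}
\Phi''+2V\Phi+2n(|\Phi|^2)\Phi=2\mu\Phi .
\end{equation}
A \emph{soliton} is a nonzero solution with $\Phi(\pm\infty)=0$. Then $\Phi''$,
and hence $\Phi'$, also vanish at infinity. A soliton is \emph{single-humped} if
$|\Phi|$ is nondecreasing up to some point and nonincreasing after it. Such a
soliton has no zeros, since it would otherwise vanish on a half-line.

By a \emph{profile} we mean a $C^1$ function $\W$ that decays exponentially
together with $\W'$, and that has $\W'>0$ for $x<x_m$ and $\W'<0$ for $x>x_m$. The
potentials of interest are
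\begin{equation}\label{pot}
V=\tfrac12\W^2-\tfrac i2(1-\beta)\W' ,
\end{equation}
where $\beta=0$ is the Wadati case. Complex conjugation exchanges $\beta$ and
$2-\beta$, and $V$ is real for $\beta=1$, so we assume $\beta<1$. The family of
Ref.~\cite{CCFK} is
\begin{equation}\label{fam}
\W=\alpha\sech^2x+\Gamma\alpha\sech^2(x-x_0),\qquad
\alpha>0,\quad 0<\Gamma<1,\quad x_0>0 .
\end{equation}
We embed Eq.~\eqref{pot} in the larger class
\begin{equation}\label{gen}
2V=g^2+F(g)-ig',\qquad F\in C^2,\quad F(0)=0,
\end{equation}
with $g$ a profile and $F$ real. Equation~\eqref{pot} corresponds to
\begin{equation}\label{eps}
g=(1-\beta)\W,\qquad F(s)=-\epsilon s^2,\qquad
\epsilon=1-(1-\beta)^{-2}=-2\beta+O(\beta^2).
\end{equation}

Let $M=\max g$. For $0<s<M$, let $x_-(s)<x_+(s)$ be the two points where $g=s$,
and put $\ell_\pm(s)=1/|g'(x_\pm(s))|$. We call $g$ \emph{skewed} if
$\ell_-\le\ell_+$ at every level; this includes profiles that are even about
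$x_m$. We call it \emph{strictly skewed} if, for some $c>0$,
\begin{equation}\label{strict}
\ell_-<\ell_+\ \text{ on }(0,M),\qquad
\ell_-(s)/\ell_+(s)\le1-cs\ \text{ on }(0,M/2].
\end{equation}
Mirror images are covered as well, because $\Phi^*(-x)$ solves the problem with
profile $g(-x)$. Comparing slopes at equal heights is a known way of measuring
asymmetry in statistics~\cite{CJ}.

\begin{lemma}\label{L1}
Whenever the function~\eqref{fam} is a profile, it is strictly skewed.
\end{lemma}

This is proved in Appendix~\ref{A1}. There we also check that \eqref{fam} is a
profile if $\cosh x_0\le2$, and for the values $\Gamma=0.1$, $x_0=2.75$ used in
Ref.~\cite{CCFK}.

\section{Balance laws and comparison of the two flanks}
\label{S3}

The usual gauge transformation $\Phi=\psi\exp(i\int g\,dx)$ gives
\begin{equation}\label{psi}
\psi''+2ig\psi'+[F(g)+2n(\rho)-2\mu]\psi=0,\qquad \rho=|\psi|^2 .
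\end{equation}
Define real functions $p$, $G$ and $H$ by
\[
\psi^*\psi'=p-iG,\qquad |\psi'|^2=N(\rho)-H,\qquad
N(\rho)=2\mu\rho-2\int_0^\rho n(t)\,dt .
\]
All three vanish at $\pm\infty$. Equation~\eqref{psi} yields
\begin{gather}
\rho'=2p,\qquad G'=g\rho',\qquad H'=F(g)\rho',\qquad
p^2=\rho N(\rho)-G^2-\rho H,\label{hyd}\\
p'=N(\rho)-H-2gG-[F(g)+2n(\rho)-2\mu]\rho .\label{pp}
\end{gather}
For $F=0$, the function $H$ is the first integral of Refs.~\cite{KZ,Z22}. In
general we obtain two balance laws,
\begin{equation}\label{bal}
\int_{-\infty}^\infty g\rho'\,dx=0,\qquad \int_{-\infty}^\infty F(g)\rho'\,dx=0 .
\end{equation}
The first is the power balance. The counterpart of the second for W-dW potentials
appears in Ref.~\cite{ZSA}.

To decide whether both laws can hold, we use the level $s$ of the profile as the
independent variable. In this section a subscript $\pm$ denotes evaluation at
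$x_\pm(s)$. Set
\[
D(s)=\rho_+(s)-\rho_-(s),\qquad S(s)=\int_0^sD(t)\,dt .
\]
Integrating $G'$ and $H'$ by parts from $\pm\infty$ gives
\begin{equation}\label{GH}
G_\pm(s)=\int_0^s[\rho_\pm(s)-\rho_\pm(t)]\,dt,\qquad
H_\pm(s)=\int_0^sF'(t)[\rho_\pm(s)-\rho_\pm(t)]\,dt .
\end{equation}
The two sides agree at $s=M$. Hence $\int_0^MD\,ds=\int_0^MF'D\,ds=0$, that is,
\begin{equation}\label{Sbal}
S(0)=S(M)=0,\qquad \int_0^MF''S\,ds=0 .
\end{equation}

\begin{lemma}\label{L2}
Let $F''$ have no zeros, and let $\Phi$ be a single-humped soliton. At any level
$s\in(0,M)$ with $\rho_+=\rho_-=r$, we have $p_+\le0\le p_-$, $G_\pm>0$, and
$\rho_\pm(t)<r$ for $t<s$. Moreover,
\begin{align}
D'(s)&=2\left(|p_+|\ell_+-p_-\ell_-\right),\label{Dp}\\
p_+^2-p_-^2&=(G_++G_-)S(s)+r\int_0^sF'D\,dt .\label{key}
\end{align}
If $S\equiv0$, then $g$ is even about $x_m$, and $\Phi$ is $\PT$-symmetric about
$x_m$ up to a constant phase.
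\end{lemma}

\begin{proof}
Suppose that $\rho$ is constant on an interval. Then $p=0$ there, and $G$ and $H$
are constant. By Eq.~\eqref{pp}, so is $2gG+\rho F(g)$. This makes $F$ affine on
an interval, which is excluded. So $\rho$ increases strictly up to its peak and
decreases strictly after it.

If $\rho_+=\rho_-$, the peak therefore lies between $x_-$ and $x_+$, and the sign
statements follow. Equation~\eqref{Dp} is the chain rule with
$dx_\pm/ds=\mp\ell_\pm$. By Eq.~\eqref{GH}, $G_--G_+=S$ and
$H_--H_+=\int_0^sF'D\,dt$. Inserting these in the last relation of
Eq.~\eqref{hyd} gives Eq.~\eqref{key}.

If $S\equiv0$, then $D\equiv0$, so $|p_+|=p_-$ and $p_-(\ell_+-\ell_-)=0$ at every
level. Since $p_-\ne0$ on a dense set, $\ell_+\equiv\ell_-$. Thus $g$, $\rho$ and
$G$ are even about $x_m$, and so is the phase gradient $g-G/\rho$ of $\Phi$.
\end{proof}

\section{Results}
\label{S4}

\subsection{Reduced gain and loss: rigidity}

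By Eq.~\eqref{eps}, the range $0<\beta<1$ corresponds to an increasing convex $F$.
For any such $F$, the function $S$ obeys a maximum principle.

\begin{theorem}\label{T1}
Let $V$ be given by Eq.~\eqref{gen}, with $g$ skewed, $F'(0)\ge0$ and $F''>0$. Let
$n$ be any real continuous function. If Eq.~\eqref{stat} has a single-humped
soliton for some real $\mu$, then $V$ is $\PT$-symmetric about $x_m$, and so is
the soliton up to a constant phase.

In particular, for every profile~\eqref{fam} and every $0<\beta<1$, the
potential~\eqref{pot} has no single-humped soliton at any $\mu$.
\end{theorem}

\begin{proof}
Suppose that $\max S>0$. By Eq.~\eqref{Sbal} the maximum is attained at some
$s\in(0,M)$, where $D(s)=0$ and $D'(s)\le0$. Integration by parts gives
\[
\int_0^sF'D\,dt=F'(0)S(s)+\int_0^sF''(t)[S(s)-S(t)]\,dt\ge0 .
\]
Equation~\eqref{key} then shows that $|p_+|>p_-$. Since $\ell_+\ge\ell_-$,
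Eq.~\eqref{Dp} gives $D'(s)>0$, a contradiction.

Hence $S\le0$. As $F''>0$, Eq.~\eqref{Sbal} forces $S\equiv0$, and Lemma~\ref{L2}
applies. The last assertion follows from Lemma~\ref{L1}.
\end{proof}

This includes the case $\alpha=\Gamma=0.1$, $x_0=2.75$, $\beta=0.05$ of
Ref.~\cite{CCFK}. For even $g$, the theorem rules out symmetry-broken
single-humped solitons, including isolated ones. It thus complements Yang's
perturbative argument against continuous symmetry-broken families~\cite{Yang14}.

\subsection{Enhanced gain and loss: nonexistence}
\label{S4B}

From now on $n(\rho)=\rho$ and $V$ is given by Eq.~\eqref{pot}. For $\beta<0$ we
have $\epsilon>0$, so $F$ is concave and the preceding argument fails.
Equation~\eqref{key} nevertheless gives strong bounds. Put
\[
z=\frac{\psi'}{\psi}=a-ib,\qquad a=\frac p\rho,\qquad b=\frac G\rho,\qquad
E=\frac1\rho\int_{-\infty}^xg^2\rho'\,dy .
\]
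Equations~\eqref{psi} and~\eqref{hyd} become
\begin{gather}
|z|^2=2\mu-\rho+\epsilon E,\label{en}\\
z'+2igz=\epsilon g^2+2\mu-2\rho-z^2
=\epsilon g^2-2\mu+2|z|^2-z^2-2\epsilon E .\label{ric}
\end{gather}

\begin{theorem}\label{T2}
Let $\W$ be strictly skewed, with area $L=\int\W\,dx$. There are $\beta_0,C>0$
such that the following hold for $-\beta_0<\beta<0$.
\begin{itemize}
\item[(a)] Every single-humped soliton has $0\le\mu\le C|\beta|$ and
$|\Phi|^2\le C|\beta|$.
\item[(b)] If $L<\pi$, there is no single-humped soliton at any $\mu$.
\end{itemize}
\end{theorem}

For the family~\eqref{fam}, the condition in (b) reads $\alpha(1+\Gamma)<\pi/2$.

\begin{proof}[Proof of (a)]
Constants below depend only on $\W$. By Eq.~\eqref{bal}, the integrals giving $G$
and $E$ may be started at either infinity. Starting from the side on which $\rho$
is monotone, we find
\begin{equation}\label{Eb}
0\le E\le Mb\le M|z| .
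\end{equation}
To the left of both maxima we also have $E\le g^2$. Letting $x\to-\infty$ in
Eq.~\eqref{en} therefore gives $\mu\ge0$.

By Lemma~\ref{L2}, $S\not\equiv0$, while $\int_0^MS\,ds=0$. So $S$ attains a
positive global maximum at some $s\in(0,M)$. At that level $D=0$, and $D'\le0$
gives $|p_+|\le\sigma p_-$ with $\sigma=\ell_-/\ell_+<1$. Equation~\eqref{key}
then yields
\[
(1-\sigma^2)p_-^2+(G_++G_-)S(s)\le2\epsilon r\int_0^stD\,dt .
\]
We bound the integral in two ways:
\[
\int_0^stD\,dt=sS(s)+\int_s^MS\,dt\le MS(s),\qquad
\int_0^stD\,dt\le s\int_0^s[r-\rho_-(t)]\,dt=sG_- .
\]
Using these in turn, we obtain
\begin{equation}\label{ab}
b(x_-)\le2\epsilon M,\qquad (1-\sigma^2)\,a(x_-)^2\le4\epsilon^2Ms .
\end{equation}

We claim that there is a point $y\le x_-$ with $|z(y)|\le C\epsilon$ and
$x_+-y\ge1/C$. If $s\le M/2$, then $y=x_-$ works, by Eqs.~\eqref{strict}
and~\eqref{ab}. If $s>M/2$, then $g\ge g_0>0$ on $[x_--2,x_-]$, and hence
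\[
g_0[r-\rho(x_--2)]\le G_-\le2\epsilon Mr .
\]
For small $\epsilon$ this gives $b\le C\epsilon$ on that interval, and
$\int_{x_--2}^{x_-}a\,dx\le C\epsilon$. As $a\ge0$ there, some
$y\in[x_--2,x_--1]$ has the required properties.

On $[y,x_+]$ we have $\rho\ge\rho(y)$. Equations~\eqref{en} and~\eqref{Eb} give
$|z|^2\le|z(y)|^2+\epsilon M|z|$, so $|z|\le C\epsilon$ on this interval, which
contains $x_m$. There Eq.~\eqref{ric} reads $z'=-2\mu+O(\epsilon)$. Integrating
over a length $1/C$ gives $\mu=O(\epsilon)$. Finally, on the whole line
$\rho+|z|^2\le2\mu+\epsilon M|z|$, and therefore
\begin{equation}\label{glob}
\rho+|z|^2\le C\epsilon .
\end{equation}
This proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that single-humped solitons exist along a sequence $\epsilon\downarrow0$.
By Eqs.~\eqref{ric} and~\eqref{glob}, $|z'+2igz|\le C\epsilon$ everywhere. Since
$|z(x_m)|\le C\epsilon$, it follows that $|z|\le C\epsilon(1+|x|)$. Along a
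subsequence, $2\mu/\epsilon\to\kappa\ge0$ and $z/\epsilon\to Z=A-iB$ locally
uniformly.

By Eq.~\eqref{glob}, the ratio $\rho(y)/\rho(x)$ tends to $1$ and is at most
$\exp(C\sqrt\epsilon\,|x-y|)$. Dominated convergence therefore applies in
$b(x)=2\int_{\pm\infty}^xg(y)a(y)\rho(y)/\rho(x)\,dy$ and in the second balance
law. We arrive at the limit problem
\begin{equation}\label{lim}
Z'+2i\W Z=\W^2-\kappa,\qquad B(\pm\infty)=0,\qquad
\int_{-\infty}^\infty\W^2A\,dx=0 .
\end{equation}
In the variable $\varphi=-L+2\int_{-\infty}^x\W\,dy\in(-L,L)$, this is equivalent
to $A=B_\varphi$ and
\begin{equation}\label{limB}
B_{\varphi\varphi}+B=\frac{\W^2-\kappa}{2\W},\qquad B(\pm L)=0,\qquad
\int_{-L}^L\W_\varphi B\,d\varphi=0 .
\end{equation}
Since $A$ is a limit of $a/\epsilon$, the function $B$ is first nondecreasing and
then nonincreasing.

We now use a reflection argument in the spirit of Ref.~\cite{GNN}. With levels
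referring to $\W$, the two points of level $s$ are
$\varphi_\pm=\pm(L-2\int_0^st\ell_\pm\,dt)$. Strict skewness gives
$\varphi_++\varphi_-<0$ up to and including the top level. Thus the maximum of
$\W$ lies at a negative $\varphi$, and below the top level
\begin{equation}\label{order}
\varphi_-<\varphi_+<-\varphi_- .
\end{equation}
It follows that $\W(\varphi)<\W(-\varphi)$ for $0<\varphi<L$.

The source term in Eq.~\eqref{limB} increases strictly with $\W$. Hence
$\omega(\varphi)=B(\varphi)-B(-\varphi)$ satisfies
$\omega_{\varphi\varphi}+\omega<0$ on $(0,L)$ and vanishes at both ends. For
$L<\pi$, the function $\cos(\varphi-L/2)$ is positive on $[0,L]$, and the
inequality shows that $\omega/\cos(\varphi-L/2)$ has no interior minimum.
Therefore $\omega>0$ on $(0,L)$.

In particular $B(-\varphi_-)>B(\varphi_-)$. By Eq.~\eqref{order} and the shape of
$B$, we get $B(\varphi_+)\ge B(\varphi_-)$ at every level. The last condition in
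Eq.~\eqref{limB} says that $\int[B(\varphi_+)-B(\varphi_-)]\,ds=0$, so equality
holds at every level. Then $B(-\varphi_-)>B(\varphi_+)$, so $B$ is nondecreasing
up to $\varphi_+$, and hence constant on $[\varphi_-,\varphi_+]$. Letting $s\to0$
gives $B\equiv0$, which contradicts $\omega>0$.
\end{proof}

\subsection{Enhanced gain and loss: existence}

We now reverse this limit. Put $\tau=\varphi/L$ and $h=d\tau/dx=2\W/L$. For
$\sin2L\ne0$, let $\K$ be the inverse of $\partial_\tau^2+L^2$ on $(-1,1)$ with
Dirichlet conditions. Its kernel vanishes linearly at the endpoints. Since
$\int(1-|\tau|)\,dx<\infty$, the function $\K h^{-1}$ is continuous and vanishes
at $\pm1$, where $h^{-1}=1/h$. With $\langle\cdot,\cdot\rangle$ the product in
$L^2(-1,1)$, define
\[
P=\langle h_\tau,\K h\rangle,\qquad Q=\langle h_\tau,\K h^{-1}\rangle .
\]
If $Q\ne0$, then Eq.~\eqref{limB}, with $\kappa\in\mathbb R$ regarded as unknown,
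has exactly one solution:
\begin{equation}\label{sol}
\kappa_0=\frac{L^2P}{4Q},\qquad
B=\frac{L^3}4\Big(\K h-\frac PQ\,\K h^{-1}\Big).
\end{equation}

\begin{lemma}\label{L3}
Let $\W$ be a profile with $\sin2L\ne0$ and $PQ\ne0$. For all small $\beta$ with
$\beta\kappa_0<0$ there is a soliton with $\mu=-(\kappa_0+o(1))\beta$. It is
single-humped if $\kappa_0>0$ and $B_\tau$ has exactly one zero in $(-1,1)$, which
is simple.
\end{lemma}

\begin{proof}
As in the shooting schemes of Refs.~\cite{KZ,ZSA}, we match solutions that decay
at the two infinities. For $\kappa$ near $\kappa_0$, set $2\mu=k^2=\epsilon\kappa$,
$z=\epsilon Z$ and $\rho=k^2R$. Equation~\eqref{psi} becomes
\[
Z'+2igZ=g^2+\kappa(1-2R)-\epsilon Z^2,\qquad R'=2\epsilon R\Real Z .
\]
For $g=0$ this has the solutions $Z_\xi=-(\kappa/k)\tanh k(x-\xi)$ and
$R_\xi=\sech^2k(x-\xi)$. They satisfy $|Z_\xi|\le|\kappa||x-\xi|$ and
$|\epsilon Z_\xi|\le k$.

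On $x\le0$, put $Z=Z_\xi+\zeta$ and
$R=R_\xi\exp(2\epsilon\int_{-\infty}^x\Real\zeta\,dy)$. It suffices to solve
\[
\zeta(x)=\int_{-\infty}^xe^{-2i\int_y^xg}
\left[g^2-2igZ_\xi+\mathcal N(\zeta)\right](y)\,dy,\qquad
\mathcal N=-2\epsilon Z_\xi\zeta-\epsilon\zeta^2-2\kappa(R-R_\xi).
\]
Choose $\nu>0$ with $\W\le Ce^{-2\nu|x|}$, and use the norm
$\sup_{x\le0}e^{\nu|x|}|\zeta|$. The integral operator has norm at most $1/\nu$.
The term $g^2-2igZ_\xi$ converges in this norm as $\epsilon\to0$. On any fixed
ball, $\mathcal N$ and its Lipschitz constant are $O(|\epsilon|^{1/2})$. The
contraction principle thus gives a solution that is continuous in $(\xi,\kappa)$
and converges as $\epsilon\to0$, locally uniformly in these parameters. The same
construction works on $x\ge0$.

Call the two solutions $(Z^\pm,R^\pm)$, with parameters $\xi^\pm=c^\pm/\kappa$. We
impose the three real conditions
\begin{equation}\label{match}
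Z^-(0)-Z^+(0)=0,\qquad
\int_{-\infty}^0\frac{g^2R^-\Real Z^-}{R^-(0)}\,dx
+\int_0^\infty\frac{g^2R^+\Real Z^+}{R^+(0)}\,dx=0 .
\end{equation}
Equation~\eqref{en} holds for each piece, with $E$ integrated from its own
infinity. The conditions say that $z$ and $E$ agree at $0$, so $\rho$ agrees too.
The pieces then join to form a soliton.

As $\epsilon\to0$, $Z^\pm$ tends to the solution of $Z'+2i\W Z=\W^2-\kappa$ with
$Z+\kappa x\to c^\pm$ at $\pm\infty$. The left sides of Eq.~\eqref{match}
therefore converge locally uniformly to an \emph{affine} map of
$(c^-,c^+,\kappa)\in\mathbb R^3$. Every solution of Eq.~\eqref{lim} has such
asymptotics with real $c^\pm$, because $Z$ grows at most linearly. So the zeros of
the affine map are exactly the solutions of Eq.~\eqref{lim}. There is only one, so
the map is invertible. By Brouwer's theorem, Eq.~\eqref{match} has a solution for
all small $\epsilon$, and it converges to this zero.

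Finally, let $\kappa_0>0$. For $|x-\xi^\pm|\ge1$ and small $k$ we have
$|Z_{\xi^\pm}|\ge\kappa/2$, while $|\zeta|\le Ce^{-\nu|x|}$. Hence $\Real Z$ has
the sign of $-x$ outside a fixed interval. Inside it, $\Real Z\to B_\tau/L$ in
$C^1$. So $\rho'$ changes sign exactly once.
\end{proof}

\begin{theorem}\label{T3}
There is a nonempty open set of parameters $(\alpha,\Gamma,x_0)$, with
$13\pi/4<2\alpha(1+\Gamma)<10\pi/3$, for which \eqref{fam} is a strictly skewed
profile and the following holds. For all sufficiently small $\beta<0$, the
potential~\eqref{pot} has a single-humped soliton with
$\mu=(\kappa_0+o(1))|\beta|$, where $\kappa_0>0$.
\end{theorem}

\begin{proof}
Let $L=2\alpha(1+\Gamma)$ lie in $J=[13\pi/4,10\pi/3]\subset[10.2,10.5]$. On $J$
we have $\sin L<0$, $\cos L\le-1/2$ and $1\le\tan L\le\sqrt3$. Put
$\eta=2\Gamma(1-\Gamma)x_0^3/(1+\Gamma)^3$. Appendix~\ref{A2} shows that
$P=\eta P_1+O(x_0^4)$ and $Q=\eta Q_1+O(x_0^4)$ as $x_0\to0$, uniformly in $\Gamma$
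and $L\in J$, where
\begin{align}
P_1&=\frac{32(\tan L-L)}{L^9\sin L}
\left[(15-6L^2)\sin L+(L^3-15L)\cos L\right],\label{P1}\\
Q_1&=\frac4{L^4}\left[\Big(12-\frac{30}{L^2}\Big)I-29-L\cot L\right],\qquad
I=\int_0^{2L}\frac{1-\cos t-\tan L\,\sin t}{t}\,dt .\label{Q1}
\end{align}

\emph{Sign of $Q_1$.} The integrals of $\cos t/t$ and $\sin t/t$ over
$(2L,\infty)$ are at most $1/L<0.1$ in modulus. With $\gamma_E$ denoting Euler's
constant,
\[
I\le(\gamma_E+\ln21+0.1)-(\pi/2-0.1)<2.3 .
\]
Since $12\times2.3<29$ and $\cot L>0$, we have $Q_1<0$ on $J$.

\emph{Sign of $P_1$.} On $J$, $P_1$ has the sign of $\tan L-L(L^2-15)/(6L^2-15)$,
and the fraction lies between $1.4$ and $1.7$. So $P_1<0$ at the left end of $J$
and $P_1>0$ at the right end. Let $L_*$ be its first zero in $J$. Then $P_1/Q_1$
is positive for $L<L_*$, and it tends to $0$ as $L\uparrow L_*$.

\emph{Shape of $B$.} As $x_0\to0$, $h$ tends to $h_0=1-\tau^2$, and $(\K h)_\tau$
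tends in $C^1[-1,1]$ to
\[
(\K h_0)_\tau=-\frac{2\tau}{L^2}\left[1+\frac{\sin L\tau}{L\tau\,|\cos L|}\right].
\]
The bracket is at least $1-2/\pi>0$, because $\sin y/y\ge-1/\pi$. Also,
$(\K h^{-1})_{\tau\tau}=dx/d\tau-L^2\K h^{-1}$, and $\K h^{-1}$ is uniformly
bounded. Hence $(\K h^{-1})_\tau=x(\tau)-x(0)+O(1)$, and this function is bounded
in $C^1[-\frac12,\frac12]$.

By Eq.~\eqref{sol}, there is therefore a $d>0$, independent of $L\in J$ and
$\Gamma$, with the following property. If $x_0<d$ and $0<P/Q<d$, then $B_\tau$ has
the sign of $-\tau$ for $|\tau|\ge\frac12$, and it has a single, simple zero in
$[-\frac12,\frac12]$.

Choose a closed interval of $L$ just below $L_*$ on which $0<P_1/Q_1<d$, and a
closed interval of $\Gamma$ in $(0,1)$. On their product, Lemma~\ref{L3} applies
for all sufficiently small $x_0>0$.
\end{proof}

Consequently the range of $\beta$ in Theorem~\ref{T1} cannot be extended across
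$0$, even within the family~\eqref{fam}. The order $|\beta|$ in
Theorem~\ref{T2}(a) is optimal, and the area condition in part~(b) cannot be
dropped. At $L=10\pi/3$ and small $x_0$ we have $\kappa_0<0$ instead. There
Lemma~\ref{L3} gives solitons for small $\beta>0$, and by Theorem~\ref{T1} they
have more than one hump.

\subsection{Non-skewed potential functions}

It remains to show that skewness cannot be removed from Theorem~\ref{T1}. We use
weak potentials, the regime treated perturbatively for other classes in
Refs.~\cite{Kominis,ZSA}.

\begin{theorem}\label{T4}
Arbitrarily close to $\sech^2x$ there is a smooth asymmetric profile $w_0$ with
the following property, for some $d,\alpha_0>0$. If $w$ is a profile with
$|w-w_0|\le d\,e^{-|x|}$, and if $0<\alpha<\alpha_0$ and $|\beta|<1$, then the
potential~\eqref{pot} with $\W=\alpha w$ has a single-humped soliton.
\end{theorem}

\begin{proof}
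For $j=1,2$, let $\mathcal M_j(\xi,k)=\int w^j\,\partial_x\sech^2k(x-\xi)\,dx$. We
first choose $w_0$ so that $(\xi,k)=(0,1)$ is a nondegenerate common zero.

Put $v=\sech^2x$. The odd functions $v'$, $vv'$ and $(2v-\frac87)(xv')'$ decay
like $e^{-2x}$, $e^{-4x}$ and $xe^{-2x}$, so they are linearly independent on
$(0,\infty)$. Hence there is an odd $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$
that is orthogonal to the first two but not to the third. For small $\lambda\ne0$,
$w_0=v+\lambda\chi$ is an asymmetric profile. By parity and orthogonality,
$\mathcal M_1(0,1)=\mathcal M_2(0,1)=0$. At this point
\[
\partial_\xi\mathcal M_1=\tfrac{16}{15},\quad
\partial_\xi\mathcal M_2=\tfrac{128}{105}+O(\lambda^2),\quad
\partial_k\mathcal M_1=\lambda\!\int\!\chi(xv')'dx,\quad
\partial_k\mathcal M_2=2\lambda\!\int\!\chi v(xv')'dx .
\]
The Jacobian is $\frac{16}{15}\lambda\int\chi(2v-\frac87)(xv')'dx+O(\lambda^3)$,
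which is nonzero for small $\lambda$. Fix such a $\lambda$.

Let $2\mu=k^2$, with $(\xi^-,k)$ near $(0,1)$. Substituting
$\psi^-=2ke^{k(x-\xi^-)}u$ in Eq.~\eqref{psi}, with $u(-\infty)=1$, gives
\[
u(x)=1-\int_{-\infty}^x\frac{1-e^{-2k(x-y)}}{2k}
\left\{2ig(u'+ku)+\big[\beta(2-\beta)\W^2+8k^2e^{2k(y-\xi^-)}|u|^2\big]u\right\}dy .
\]
The coefficients are integrable at $-\infty$, so this is a contraction in $C^1$ on
a sufficiently remote half-line. At $\alpha=0$ the solution is
$\psi^-=k\sech k(x-\xi^-)$. By continuous dependence, for small $\alpha$ the
solution extends to $(-\infty,1]$, and $z^-\to-k\tanh k(x-\xi^-)$ in $C^1$ there
as $\alpha\to0$. The convergence is uniform in $w$, $\beta$, $\xi^-$ and $k$. Thus
$\rho^-$ increases up to a unique critical point $y^-$ near $\xi^-$, which depends
continuously on the parameters. Construct $\psi^+$ and $y^+$ from $+\infty$ in the
same way.

Put $\Lambda_j^\pm=\rho^\pm(y^\pm)^{-1}\int_{\pm\infty}^{y^\pm}w^j(\rho^\pm)'dx$,
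and impose
\[
y^-=y^+,\qquad \Lambda_1^-=\Lambda_1^+,\qquad \Lambda_2^-=\Lambda_2^+ .
\]
At the common point both pieces then have $a=0$, the same $b$ and the same $E$. By
Eq.~\eqref{en} they have the same $\rho$. After a phase rotation they join to form
a single-humped soliton.

For $\alpha=0$ the three conditions reduce to $\xi^-=\xi^+$ and
$\mathcal M_1=\mathcal M_2=0$. For $w=w_0$ they thus have a nondegenerate zero at
$(\xi^-,\xi^+,k)=(0,0,1)$. A zero persists for small $d$ and $\alpha$, by
invariance of the Brouwer degree.
\end{proof}

\section{Conclusions and open problems}
\label{S5}

The absence of single-humped solitons observed in Ref.~\cite{CCFK} is an exact
property of the NLS equation. It follows from the skewness of the potential
function, and for $0<\beta<1$ it holds at every strength and propagation constant
and for every real local nonlinearity. The two sides of the Wadati limit behave
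differently. A slight excess of gain and loss still excludes single-humped
solitons from strictly skewed profiles of area less than $\pi$, but it creates
broad ones for an open set of stronger potentials in the same family. Non-skewed
potentials can support them on both sides.

We have not determined the largest constant that can replace $\pi$ in
Theorem~\ref{T2}(b); by Theorem~\ref{T3} it is less than $10\pi/3$. We have also
not treated skewed potentials at finite negative $\beta$, the stability of the
solitons in Theorems~\ref{T3} and~\ref{T4}, or the question of whether
multi-humped states are always isolated.

\appendix

\section{Skewness of the two-term family}
\label{A1}

We use the identity
\[
\sech^2(m+t)-\sech^2(m-t)=-\frac{4\sinh2m\,\sinh2t}{(\cosh2m+\cosh2t)^2}.
\]
For $t>0$, it shows that $\W(m+t)-\W(m-t)$ is a smooth positive multiple of
\[
\Gamma\sinh2(x_0-m)
\left[\frac{\cosh2t+\cosh2m}{\cosh2t+\cosh2(x_0-m)}\right]^2-\sinh2m .
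\]
A zero of this expression requires $0<m<x_0$. It also requires $m\ne x_0/2$, since
$\Gamma\ne1$. For such $m$ the $t$-derivative of the expression does not vanish.
Taking $m\pm t=x_\pm(s)$ gives $\W'(x_+)+\W'(x_-)\ne0$, so $\ell_+\ne\ell_-$ at
every level.

Put $q=e^{2x_0}$. The expansion $\sech^2x=4e^{-2|x|}-8e^{-4|x|}+\cdots$ gives
\[
|\W'(x_\pm(s))|=2s-c_\pm s^2+O(s^3),\qquad
c_\pm=\frac{1+\Gamma q^{\pm2}}{\alpha(1+\Gamma q^{\pm1})^2},
\]
and
\[
c_+-c_-=\frac{\Gamma(1-\Gamma)(q-1)^3(q+1)}{\alpha(1+\Gamma q)^2(q+\Gamma)^2}>0 .
\]
Hence $\ell_-/\ell_+=1-\frac12(c_+-c_-)s+O(s^2)$. Together with continuity, this
proves Eq.~\eqref{strict} and Lemma~\ref{L1}.

To see when \eqref{fam} is a profile, let $f=\sech^2x\tanh x$. We have $\W'>0$ for
$x\le0$ and $\W'<0$ for $x\ge x_0$. In between, $\W'$ has the sign of
$\Gamma-f(x)/f(x_0-x)$. The quotient runs from $0$ to $\infty$, and its derivative
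has the sign of $2\cosh(2x-x_0)-\cosh x_0$. So $\W$ is a profile if
$\cosh x_0\le2$. Otherwise it is a profile when $\Gamma$ lies below the single
local minimum of the quotient. For $x_0=2.75$ this minimum is at $x\approx2.397$
and has the value $0.0320/0.300\approx0.107$, which exceeds $0.1$.

\section{Expansion for small separation}
\label{A2}

Move the origin to the center of mass of \eqref{fam}. Then $\tau(x)$ is the
average of $\tanh(x-X)$ over a two-point distribution of $X$. This distribution
has mean $0$, variance $m_2=\Gamma x_0^2/(1+\Gamma)^2$ and third moment $\eta/2$.
With $T=\tanh x$, we have $\tanh(x-X)=(T-\tanh X)/(1-T\tanh X)$. So $\tau$ is
analytic in $(T,x_0)$ near $[-1,1]\times\{0\}$, and it fixes $T=\pm1$. Taylor's
formula gives
\[
\tau=T-(1-T^2)\left[m_2T+\tfrac\eta2\left(T^2-\tfrac13\right)+O(x_0^4)\right].
\]
Inverting and differentiating, we find
\[
h_0/h=1+h_0\,(m_2+\eta\tau)+O(x_0^4)\quad\text{in }C^1[-1,1].
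\]

Both $P$ and $Q$ are smooth functionals of $h_0/h\in C^1[-1,1]$ near $1$, and both
vanish when $h$ is even. Only the term in $\eta$ therefore contributes below order
$x_0^4$. It changes $h^{-1}$ by $\eta\tau$ and $h$ by $-\eta U$, where
$U=\tau h_0^2$. Since $\K$ is symmetric,
\[
P_1=\langle U,(\K h_0)_\tau+2\K\tau\rangle,\qquad
Q_1=-\langle\K U_\tau,h_0^{-1}\rangle-2\langle\K\tau,\tau\rangle .
\]
With $Y=1-\cos L\tau/\cos L$, direct substitution verifies that
\begin{gather*}
\K\tau=\frac1{L^2}\Big(\tau-\frac{\sin L\tau}{\sin L}\Big),\qquad
\K h_0=\frac{h_0}{L^2}+\frac{2Y}{L^4},\\
\K U_\tau=h_0\Big(\frac{1-5\tau^2}{L^2}+\frac{60}{L^4}\Big)
+\Big(\frac{120}{L^6}-\frac{48}{L^4}\Big)Y .
\end{gather*}
Equation~\eqref{P1} now follows from
\begin{gather*}
(\K h_0)_\tau+2\K\tau=\frac{2(\tan L-L)}{L^3\sin L}\,\sin L\tau,\\
\langle U,\sin L\tau\rangle=\frac{16}{L^6}\left[(15-6L^2)\sin L+(L^3-15L)\cos L\right].
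\end{gather*}
As $Y$ is even, $\langle Y,h_0^{-1}\rangle=\int_{-1}^1Y\,d\tau/(1-\tau)$, and the
substitution $t=L(1-\tau)$ turns this into $I$. Hence
\[
\langle\K U_\tau,h_0^{-1}\rangle=-\frac4{3L^2}+\frac{120}{L^4}
+\Big(\frac{120}{L^6}-\frac{48}{L^4}\Big)I,\qquad
\langle\K\tau,\tau\rangle=\frac2{3L^2}-\frac2{L^4}+\frac{2\cot L}{L^3},
\]
which gives Eq.~\eqref{Q1}.

\end{document}
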